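\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Cheng--Yau conjecture on real analytic domains]
{A Short Proof of the Cheng--Yau Conjecture on Real Analytic Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsiao, Huang and Li proved that, up to biholomorphism, the ball is the only
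bounded pseudoconvex domain with real analytic boundary whose Bergman metric is
Einstein. In this paper, we give a short proof of their theorem. We keep their
reduction to a branch point of a map into the sphere and replace both of its
analytic components. Localization of the Bergman kernel is read off from a
Hilbert space identity. The branch point is then excluded by a single test
function and a comparison of second moments. The theory of $h$-extendible domains
is not used, and no curvature of a model domain is computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smoothly bounded pseudoconvex domain $\Omega\subset\C^n$ carries two complete
K\"ahler metrics that depend only on its complex structure. One is the Bergman
metric, and the other is the K\"ahler--Einstein metric of Cheng and Yau
\cite{CY80}. They agree on the unit ball $\B$. Questions of Cheng \cite{C79} and
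Yau \cite{Yau82} led to the expectation that they agree nowhere else.

\begin{conjecture}[Cheng--Yau]
Every smoothly bounded pseudoconvex domain with Einstein Bergman metric is
biholomorphic to the ball.
\end{conjecture}

Our purpose is to give a simpler proof of the real analytic case, which is
\cite[Theorem 1.1]{HHL26}.

\begin{theorem}[Hsiao--Huang--Li]\label{main}
Let $\Omega\subset\C^n$, $n\ge1$, be a bounded pseudoconvex domain with smooth
real analytic boundary. Its Bergman metric is Einstein if and only if $\Omega$ is
biholomorphic to $\B$.
\end{theorem}

For $n=1$ this follows from a theorem of Lu \cite{Lu66}. The conjecture was proved
for strongly pseudoconvex domains by Fu--Wong \cite{FW97} and
Nemirovski--Shafikov \cite{NS06} when $n=2$, and by Huang--Xiao \cite{HX21} for
all $n$. Savale--Xiao \cite{SX} treated domains of finite type in $\C^2$. After
\cite{HHL26}, Yuan \cite{Yuan26} treated Reinhardt domains, and a recent preprint
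of Hsiao, Huang, Li and Shao \cite{HHLS26} treats arbitrary smooth boundaries.
Both of these papers depend on the results of \cite{HHL26}.

The plan of our proof is that of \cite{HHL26}. Write $K_\Omega(z,w)$ for the
Bergman kernel, $K_\Omega(z)=K_\Omega(z,z)$, and
\[
g_{j\bar k}=(\log K_\Omega)_{j\bar k},\qquad
J_\Omega=\frac{\det(g_{j\bar k})}{K_\Omega},\qquad
c_n=J_\B=\frac{(n+1)^n\pi^n}{n!}.
\]
For $n\ge2$, the Einstein condition gives $J_\Omega\equiv c_n$ and a local
biholomorphism from a piece of $\p\Omega$ to the sphere. By a theorem of
Mir--Zaitsev \cite{MZ21}, this map continues along the boundary. The problem is to
show that it never branches.

Call $q\in\p\Omega$ an \emph{egg point} if, in some holomorphic coordinates
$(t,z,w)\in\C\times\C^{n-2}\times\C$ centered at $q$, the domain is given near $q$
by
\begin{equation}\label{egg}
\re w>|t^m+h(z,w)|^2+|z|^2,
\end{equation}
where $m\ge2$ is an integer and $h=O(|z|^2+|w|)$ is holomorphic. (When $n=2$ the
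variable $z$ is absent.) Branching produces an egg point, so it is ruled out by
the following estimate, which does not assume the Einstein condition.

\begin{theorem}\label{drop}
If a bounded pseudoconvex domain $\Omega\subset\C^n$, $n\ge2$, has an egg point,
then $\inf_\Omega J_\Omega<c_n$.
\end{theorem}

The proof is simpler than that of \cite{HHL26} in three places.

The first is localization. For bounded domains it goes back to Fefferman
\cite{Fe74} and Engli\v s \cite{Eng01}. In \cite[\S2]{HHL26} it is proved, for
unbounded domains as well, with pseudolocal estimates in negative Sobolev spaces
and a Schwartz kernel theorem. We start, as Fefferman did, by projecting the kernel
of a subdomain. We then note that the difference of the two kernels is the Gram
kernel of the errors made in this projection. Its smoothness is immediate from the
theorems of H\"ormander and Kerzman. The argument also covers unbounded domains
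(Remark~\ref{unbounded}).

The second is the obstruction at a weakly pseudoconvex point. In
\cite[\S\S3, 6]{HHL26} the Einstein equation is transferred to an $h$-extendible
model, using bumping functions, the stability results of \cite{BSY95} and
localization of extremal functions. The scalar curvature of the model is then
evaluated in terms of Gamma functions. We need only an inequality for $J_\Omega$
along one sequence of points. The numerator of $J_\Omega$ is controlled by Bessel's
inequality, and the denominator by a single test function, which is constant in the
rescaled coordinates. The closest earlier argument is \cite[Lemma 7]{HHLS26}, where
kernels are compared at one point of a product model. The moment inequality that
finishes this step is due, in this context, to Yuan \cite[\S4]{Yuan26}; we include
its proof.

The third is the choice of the branch point. By working with critical values, we
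reach \eqref{egg} from the classification of coverings of a punctured disc. The
boundary regularity theorem for inverse maps and the further normalizations used in
\cite[\S5]{HHL26} are not needed.

Two substantial inputs are shared with \cite{HHL26}: the expansion of the Bergman
kernel of a strongly pseudoconvex domain, and the Mir--Zaitsev theorem. They are
stated as Theorems \ref{expansion} and \ref{MZ}. The last step uses the
uniformization theorem of \cite{NS05}, so we do not quote the cases of the
conjecture proved in \cite{FW97,NS06,HX21,SX}. The results of \cite{HHL26} on
general $h$-extendible points and on constant scalar curvature are not reproved
here.

Section \ref{sec-loc} contains the localization and its consequences for an
Einstein metric. Theorem \ref{drop} is proved in Section \ref{sec-egg}, egg points
are found in Section \ref{sec-branch}, and Section \ref{sec-proof} completes the
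proof of Theorem \ref{main}. Until then we assume $n\ge2$.

\section{Localization of Bergman kernels and spherical boundary points}
\label{sec-loc}

\subsection{Localization}
Let $\Omega$ be bounded and pseudoconvex, and let $P$ be the orthogonal projection
of $L^2(\Omega)$ onto the subspace $A^2(\Omega)$ of holomorphic functions. Let
$V\Subset U$ be open neighborhoods of a point $p\in\p\Omega$, and let
$G\subset\Omega$ be an open set with $G\cap U=\Omega\cap U$. Functions on $G$ are
extended to $\Omega$ by zero. We write $\|\cdot\|_X$ for the norm of $L^2(X)$. The
following cut-off estimate is standard.

\begin{lemma}\label{cutoff}
There is a constant $C$ such that $\|f-Pf\|_\Omega\le C\|f\|_{G\sm V}$ for all
$f\in A^2(G)$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(U)$ with $\chi=1$ on $V$. On $\Omega$ we have
$\dbar(\chi f)=f\,\dbar\chi$. By H\"ormander's theorem \cite{Ho65}, there is $u$
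with $\dbar u=f\,\dbar\chi$ and
$\|u\|_\Omega\le C_\Omega\|f\,\dbar\chi\|_\Omega$. The function $\chi f-u$ belongs
to $A^2(\Omega)$ and differs from $f$ by $(1-\chi)f+u$. Both $1-\chi$ and
$\dbar\chi$ vanish on $V$, and the estimate follows.
\end{proof}

\begin{proposition}\label{local}
If $G$ is a smoothly bounded strongly pseudoconvex domain, then $K_G-K_\Omega$ is
smooth on $(\ov G\cap V)\times(\ov G\cap V)$.
\end{proposition}

\begin{proof}
For $w\in G$ put $k_w=K_G(\cdot,w)\in L^2(\Omega)$. Since $(f,k_w)=f(w)$ for every
$f\in A^2(\Omega)$, we have $Pk_w=K_\Omega(\cdot,w)$. Hence
\begin{equation}\label{gram}
K_G(z,w)-K_\Omega(z,w)=(k_w,k_z)-(Pk_w,Pk_z)=(k_w-Pk_w,\;k_z-Pk_z).
\end{equation}
By Lemma \ref{cutoff}, the linear map $f|_{G\sm V}\mapsto f-Pf$, $f\in A^2(G)$, is
well defined and extends to a bounded operator $T:L^2(G\sm V)\to L^2(\Omega)$.
Kerzman's theorem \cite{K72} says that $K_G$ is smooth on $\ov G\times\ov G$ off
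the boundary diagonal. So $w\mapsto k_w|_{G\sm V}$ is a smooth map from
$\ov G\cap V$ to $L^2(G\sm V)$. Applying $T$, we see that $w\mapsto k_w-Pk_w$ is
smooth there too, and \eqref{gram} gives the result.
\end{proof}

\begin{remark}\label{unbounded}
Although we shall not need it, the same proof gives the localization theorem of
\cite{HHL26}, in which $\Omega$ may be unbounded and $p$ is a smooth point of
finite type. Take for $G$ a small smoothly bounded pseudoconvex domain of finite
type that agrees with $\Omega$ near $p$ \cite{Be86}. Kerzman's theorem holds for
$G$ by \cite{Be86,Bo87}. By \cite{Ca84,Si87} there is $\lambda\in C(\ov G)$,
plurisubharmonic in $G$, with $\lambda(p)=0$ and $\lambda<0$ elsewhere. For small
$\varepsilon>0$, the function $\max(\lambda+\varepsilon|z-p|^2,-\varepsilon)$,
extended by $-\varepsilon$, is bounded and plurisubharmonic on $\Omega$, and its
complex Hessian is at least $\varepsilon$ near $p$. H\"ormander's estimate with this
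weight (see \cite{GHH17}) gives Lemma \ref{cutoff} for small $U$. The proof of
Proposition \ref{local} is unchanged.
\end{remark}

\subsection{Spherical boundary points}
A point of a real analytic hypersurface is \emph{spherical} if a biholomorphism
defined near it maps the hypersurface into $\p\B$. For a real function $u$ put
\[
H(u)=\begin{pmatrix}u&u_{\bar k}\\ u_j&u_{j\bar k}\end{pmatrix},\qquad
\mathcal M(u)=(-1)^n\det H(u).
\]
If $u>0$, then $\det H(u)=u^{n+1}\det\big((\log u)_{j\bar k}\big)$. Therefore
\begin{equation}\label{J}
J_\Omega=\frac{\det H(K_\Omega)}{K_\Omega^{n+2}}=c_n\,\mathcal M(u_\Omega),
\qquad\text{where }\ u_\Omega=\Big(\frac{\pi^n}{n!}K_\Omega\Big)^{-1/(n+1)}.
\end{equation}

We recall the classical facts about the strongly pseudoconvex case; see also the
survey \cite{HK97}.

\begin{theorem}\label{expansion}
Let $G\subset\C^n$ be a smoothly bounded strongly pseudoconvex domain.
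\begin{enumerate}
\item[(a)] {\rm(Fefferman \cite{Fe76})} There is a smooth defining function $r$,
positive in $G$, with $\mathcal M(r)=1+O(r^{n+1})$. Near each boundary point these
conditions determine $r$ up to $O(r^{n+2})$.
\item[(b)] {\rm(Fefferman \cite{Fe74})} There are $\phi,\psi\in C^\infty(\ov G)$,
with $\phi=1$ on $\p G$, such that
$\frac{\pi^n}{n!}K_G=\phi\,r^{-n-1}+\psi\log r$.
\item[(c)] {\rm(Christoffers \cite{Ch80}; Burns and Graham \cite{Gr87})} Let
$\Gamma\subset\p G$ be open. Suppose that $n\ge3$ and $\phi=1+O(r^3)$ along
$\Gamma$, or that $n=2$ and $\psi=O(r^2)$ along $\Gamma$. Then every point of
$\Gamma$ is CR umbilic. If $\Gamma$ is real analytic, its points are therefore
spherical \cite{CM74}.
\end{enumerate}
\end{theorem}

Given localization, the next proposition follows by the arguments of Fu--Wong
\cite{FW97} and Huang--Xiao \cite{HX21}. We give the details.

\begin{proposition}\label{sphere}
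Let $\Omega$ be a bounded pseudoconvex domain with real analytic boundary, and
suppose that its Bergman metric satisfies $\Ric=\mu g$ for a constant $\mu$. Then
$\mu=-1$, $J_\Omega\equiv c_n$, and $\p\Omega$ has a spherical point.
\end{proposition}

\begin{proof}
Let $p\in\p\Omega$ be farthest from the origin. The boundary is strongly convex
near $p$, so some smoothly bounded strongly convex domain $G\subset\Omega$ agrees
with $\Omega$ near $p$. Take $r,\phi,\psi$ as in Theorem \ref{expansion}. By
Proposition \ref{local}, near $p$ we have
\begin{equation}\label{exp}
\frac{\pi^n}{n!}K_\Omega=\tilde\phi\,r^{-n-1}+\psi\log r,\qquad
u_\Omega=r\eta,\qquad
\eta=(\tilde\phi+\psi\,r^{n+1}\log r)^{-1/(n+1)},
\end{equation}
where $\tilde\phi=\phi+O(r^{n+1})$ is smooth. The function $\eta$ is $C^2$ up to
the boundary and equals $1$ there. Since $\mathcal M(r\eta)=\eta^{n+1}\mathcal M(r)$
on $\{r=0\}$, it follows from \eqref{J} that $J_\Omega\to c_n$ at all boundary
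points near $p$.

The Einstein equation says that
\[
v=\log(J_\Omega/c_n)+(1+\mu)\log K_\Omega
\]
is pluriharmonic. For $x\in\Omega$ close to $p$, consider the slice
$\{\zeta\in\Omega:\langle\zeta-x,p\rangle=0\}$, where $\langle\cdot,\cdot\rangle$
is the Hermitian product. On it $|\zeta-p|^2\le2\re\langle p-x,p\rangle$, so its
boundary lies in $\p\Omega$ near $p$. At that boundary the harmonic function $v$
tends to $+\infty$, $0$ or $-\infty$, according to the sign of $1+\mu$. The maximum
principle forces $\mu=-1$ and $v(x)=0$. Thus $v$ vanishes on an open set, and
$J_\Omega\equiv c_n$.

Now insert \eqref{exp} into $\det H(K_\Omega)=c_nK_\Omega^{n+2}$ and multiply by a
large power $r^N$. We obtain $\sum_{j=0}^{n+2}a_j(\log r)^j=0$ with $a_j$ smooth up
to the boundary. The determinant has degree at most $n+1$ in $\log r$, so $a_{n+2}$
is a nonzero constant times $r^N\psi^{n+2}$. The functions $r^k(\log r)^j$ have
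distinct orders of magnitude as $r\to0$, so Taylor expansion along normals shows
that each $a_j$ vanishes to infinite order on $\p\Omega$ near $p$. Hence so does
$\psi$.

Consequently $u_\Omega$ is a smooth defining function near $p$ with
$\mathcal M(u_\Omega)=1$. Theorem~\ref{expansion}(a) gives $\eta=1+O(r^{n+1})$, and
so $\phi=1+O(r^{n+1})$. By Theorem \ref{expansion}(c), $p$ is spherical.
\end{proof}

\section{The Bergman invariant near an egg point}\label{sec-egg}

Fix $m\ge2$. We write $|X|$ for the volume of a set $X$, and put
\[
E=\{x\in\C^n:|x_1|^{2m}+|x_2|^2+\dots+|x_n|^2<1\},\qquad
I(E)=\frac{|E|^{n+1}}{\prod_{j=1}^n\int_E|x_j|^2}.
\]
The following lemma is a special case of the moment inequality in
\cite[\S4]{Yuan26}.

\begin{lemma}\label{moment}
$I(E)<c_n$.
\end{lemma}

\begin{proof}
Dilating the coordinates separately does not change $I$. Dilate $E$ in this way to
a domain $E'$ such that $|E'|=|\B|$ and the $n$ integrals $\int_{E'}|x_j|^2$ are
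equal. Since $E$ is not an ellipsoid, $E'$ and $\B$ are distinct open convex sets.
Hence
\[
\int_{E'}|x|^2-\int_\B|x|^2
=\int_{E'\sm\B}(|x|^2-1)+\int_{\B\sm E'}(1-|x|^2)>0 .
\]
So $\int_{E'}|x_j|^2>\int_\B|x_j|^2=|\B|/(n+1)$ for each $j$, and
$I(E)<(n+1)^n|\B|=c_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drop}]
\emph{Step 1. Rescaling.} Let $U$ be a small coordinate neighborhood of the egg
point $q$, let $G=\Omega\cap U$, and fix a neighborhood $V\Subset U$ of $q$. By
\eqref{egg}, on $G$ we have $|z|^2<|w|$, hence $|h|\le C|w|$ and
$|t|^m<|w|^{1/2}+C|w|$. So, if $U$ is small enough, $G$ lies in
\[
D=\{\re w>0,\ |z|^2<|w|,\ |t|^{2m}<4|w|\}.
\]
This set is invariant under the dilations
$\Lambda_\delta(t,z,w)=(\delta^{1/m}t,\delta z,\delta^2w)$, $\delta>0$. The Cayley
transform
\[
\mathcal C(t,z,w)=\Big(t\Big(\frac2{1+w}\Big)^{1/m},\ \frac{2z}{1+w},\
\frac{1-w}{1+w}\Big)
\]
maps $\{\re w>0\}$ biholomorphically onto $\{|x_n|<1\}$, and it maps
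$\{\re w>|t|^{2m}+|z|^2\}$ onto $E$. The set $\mathcal C(D)$ is \emph{bounded},
because $|w|^{1/2}\le|1+w|$ when $\re w>0$.

Put $E_\delta=\mathcal C(\Lambda_\delta^{-1}G)\subset\mathcal C(D)$. Let
$\Psi_\delta:E_\delta\to G$ be the inverse map, with values written in the original
coordinates of $\Omega$. On any fixed compact set and for small $\delta$, the set
$\Lambda_\delta^{-1}G$ is given by \eqref{egg} with $h$ replaced by
$\delta^{-1}h(\delta z,\delta^2w)=O(\delta)$. Thus every compact subset of $E$ lies
in $E_\delta$ for small $\delta$, and $\Psi_\delta\to q$ on it. Likewise, every
point outside $\ov E$ lies outside $E_\delta$ for small $\delta$. By bounded
convergence, as $\delta\to0$,
\begin{equation}\label{vol}
|E_\delta|\to|E|,\qquad |\Psi_\delta^{-1}(G\sm V)|\to0 .
\end{equation}

The map $R_\delta f=(f\circ\Psi_\delta)\det\Psi_\delta'$ is unitary from $A^2(G)$
onto $A^2(E_\delta)$. For an orthonormal basis $(e_k)$ of $A^2(\Omega)$, put
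\[
K_\delta=\sum_k|R_\delta e_k|^2=(K_\Omega\circ\Psi_\delta)\,|\det\Psi_\delta'|^2 .
\]
By the chain rule, as in \eqref{J},
\begin{equation}\label{Jdelta}
J_\Omega(\Psi_\delta(0))=\frac{\det H(K_\delta)(0)}{K_\delta(0)^{n+2}} .
\end{equation}

\emph{Step 2. The denominator.} Let $f_\delta=R_\delta^{-1}1\in A^2(G)$. By
\eqref{vol}, $\|f_\delta\|_{G\sm V}\to0$. Lemma \ref{cutoff} gives
\[
\|1-R_\delta Pf_\delta\|_{E_\delta}\le\|f_\delta-Pf_\delta\|_\Omega\to0 .
\]
The mean value property on a fixed ball about $0$ now shows that
$(R_\delta Pf_\delta)(0)\to1$. On the other hand,
$|(R_\delta Pf_\delta)(0)|^2\le K_\delta(0)\|Pf_\delta\|_\Omega^2
\le K_\delta(0)|E_\delta|$. Hence
\begin{equation}\label{lower}
\liminf_{\delta\to0}K_\delta(0)\ge|E|^{-1}.
\end{equation}

\emph{Step 3. The numerator.} For $a=(a_0,\dots,a_n)\in\C^{n+1}$ put
$\ell_a(F)=a_0F(0)+\sum_ja_j\p_jF(0)$. The value at $a$ of the Hermitian form with
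matrix $H(K_\delta)(0)$ is
\[
\sum_k|\ell_a(R_\delta e_k)|^2
=\sup\{|\ell_a(R_\delta f)|^2:\ f\in A^2(\Omega),\ \|f\|_\Omega\le1\}.
\]
Fix $0<s<1$ and take $\delta$ so small that $sE\subset E_\delta$. Put $b_0=|sE|$ and
$b_j=\int_{sE}|x_j|^2$. Monomials are orthogonal on $sE$, so each $F=R_\delta f$ in
this supremum satisfies $b_0|F(0)|^2+\sum_jb_j|\p_jF(0)|^2\le1$. By the
Cauchy--Schwarz inequality,
\[
0\le H(K_\delta)(0)\le\operatorname{diag}(b_0^{-1},\dots,b_n^{-1}).
\]
Take determinants, let $\delta\to0$, and then let $s\to1$. Together with
\eqref{Jdelta}, \eqref{lower} and Lemma \ref{moment}, this gives
\[
\limsup_{\delta\to0}J_\Omega(\Psi_\delta(0))\le I(E)<c_n.\qedhere
\]
\end{proof}

\section{Existence of egg points on a real analytic boundary}\label{sec-branch}

In this section $\Omega$ is a bounded pseudoconvex domain with real analytic
boundary $M$. By Diederich--Forn\ae ss \cite{DF78}, $M$ contains no germ of a
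complex analytic set of positive dimension. The next statement takes the place of
the main result of \cite[\S5]{HHL26}.

\begin{proposition}\label{branch}
Let $F$ be a germ at $q\in M$ of a holomorphic map to $\C^n$ with
$F(M)\subset\p\B$ and $\det F'\not\equiv0$. If $\det F'(q)=0$, then $M$ contains an
egg point.
\end{proposition}

\begin{proof}
Assume $q=0$, and put $e=F(0)$ and $Z=\{\det F'=0\}$.

\emph{Step 1. Near $0$ we have $F^{-1}(\B)=\Omega$ and $F^{-1}(\p\B)=M$.} This is a
known transversality property (see \cite{ES12}); we recall the argument. Let
$\rho(z,\bar z)$ be a real analytic defining function, negative in $\Omega$, and put
$\bar F(\xi)=\ov{F(\bar\xi)}$. Then
\[
\sum_jF_j(z)\bar F_j(\xi)-1=k(z,\xi)\,\rho(z,\xi)
\]
with $k$ holomorphic near $(0,0)$.

Suppose that $k(0,0)=0$. Then the germ $X=\{k=\rho=0\}$ has dimension at least
$2n-2$, and the differential of the right side vanishes on $X$. Since $F(0)\ne0$,
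this forces $\det F'(z)=\det\bar F'(\xi)=0$ on $X$. So $X\subset Z\times Z^*$, where
the star denotes complex conjugation. By dimension, $X$ contains $Z_1\times Z_2^*$
for two irreducible components $Z_1,Z_2$ of the germ $Z$. In other words,
$\rho(z,\bar\zeta)=0$ for $z\in Z_1$ and $\zeta\in Z_2$. Setting $\zeta=0$, and then
$z=0$, we find that both $Z_1$ and $Z_2$ equal the smooth hypersurface
$\{\rho(\cdot,0)=0\}$. Setting $\zeta=z$ now gives $Z_1\subset M$, which is
impossible.

Thus $k(z,\bar z)$ has constant sign near $0$. At a point of $M\sm Z$ the map $F$ is
locally biholomorphic, so it takes $\Omega$ to the pseudoconvex side of the sphere.
The sign is therefore positive, which proves the claim.

\emph{Step 2. The critical values cross the sphere.} The fiber $F^{-1}(e)$ is an
analytic set contained in $M$, so it is discrete. Hence $F$ restricts to a proper
map from a connected neighborhood of $0$ onto a ball $W$ about $e$, with
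$F^{-1}(e)=\{0\}$. Its degree $d$ is at least $2$, since $0\in Z$. Its critical
values form an analytic hypersurface $\Sigma=F(Z)$ of $W$.

We claim that $e$ lies in the closure of $\Sigma\cap\B$. If not, take a smaller ball
$W'$ about $e$ such that $W'\cap\B$ misses $\Sigma$. Then
$F:F^{-1}(W')\cap\Omega\to W'\cap\B$ is an unbranched covering of a convex set, so it
is injective on each component. As $M$ is smooth, one component contains all points
of $\Omega$ near $0$. But a point of $\B$ close to $e$ has $d\ge2$ preimages, all in
$\Omega$ and close to $0$. This contradiction proves the claim.

So some irreducible component $\Sigma_1$ of $\Sigma$ contains $e$ and meets $\B$. By
the maximum principle for $\langle\zeta,e\rangle$ on $\Sigma_1$, it also meets
$\C^n\sm\ov\B$. Hence $\sigma=|\zeta|^2-1$ takes both signs on the connected manifold
$N=\Sigma_1\sm\operatorname{Sing}\Sigma$, which is dense in $\Sigma_1$. In a chart of
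$N$, choose a ball contained in $\{\sigma<0\}$ whose boundary contains a zero $e'$ of
$\sigma$. Since $\sigma|_N$ is plurisubharmonic, Hopf's lemma gives
$d(\sigma|_N)(e')\ne0$. Thus $\Sigma$ is smooth and transverse to $\p\B$ at $e'$.

\emph{Step 3. Coordinates.} After a Cayley transform of the target, $e'=0$ and $\B$
is given by $\re w>|s|^2+|z|^2$, where $(s,z,w)\in\C\times\C^{n-2}\times\C$. By
transversality, $T_0\Sigma\ne\{w=0\}$. After a unitary change of $(s,z)$, this tangent
space has the form $\{s=cw\}$. So near $0$,
\[
\Sigma=\{s=h(z,w)\},\qquad h=O(|z|^2+|w|).
\]
Let $Q$ be a small polydisc about $0$ in the coordinates $(s-h,z,w)$. Choose $q'\in Z$
with $F(q')=e'$, and let $U$ be the component of $F^{-1}(Q)$ containing $q'$. Then
$U\sm F^{-1}(\Sigma)$ is a connected finite covering of $Q\sm\Sigma$, which is the
product of a punctured disc and a polydisc. The covering is therefore isomorphic to
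$(t,z,w)\mapsto(t^m,z,w)$ for some $m\ge1$.

The bounded function $t$ extends holomorphically to $U$. The map
$(t,z\circ F,w\circ F)$ from $U$ to a polydisc is proper of degree one, so it is a
coordinate system centered at $q'$. In these coordinates,
\[
F(t,z,w)=(t^m+h(z,w),\,z,\,w),
\]
and $m\ge2$ because $q'\in Z$. By Step 1, $\Omega\cap U$ is given by \eqref{egg}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

We use two results on maps into the sphere. Neither involves the Bergman metric.

\begin{theorem}[{Mir--Zaitsev \cite[Theorem 1.4]{MZ21}}]\label{MZ}
Let $M\subset\C^n$, $n\ge2$, be a real analytic hypersurface containing no germ of a
complex hypersurface. Each $q\in M$ has a connected neighborhood $U$ in $\C^n$ such
that, for every $q'\in M\cap U$, every germ of a smooth CR map $(M,q')\to\p\B$ extends
holomorphically to $U$.
\end{theorem}

\begin{theorem}[Nemirovski--Shafikov \cite{NS05}]\label{NS}
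A bounded strongly pseudoconvex domain in $\C^n$, $n\ge2$, whose boundary is real
analytic and everywhere spherical has $\B$ as its universal cover.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The Bergman metric of $\B$ is Einstein, so one implication follows from biholomorphic
invariance. Conversely, suppose that the Bergman metric $g$ of $\Omega$ is Einstein.
It is complete, as it is on every bounded pseudoconvex domain with $C^1$ boundary
\cite{Oh81}. Lu's theorem \cite{Lu66} states that a bounded domain whose Bergman
metric is complete and has constant holomorphic sectional curvature is biholomorphic
to $\B$. It therefore suffices to show that this curvature is constant. For $n=1$
that is the hypothesis.

Let $n\ge2$. Then $M=\p\Omega$ is connected, by pseudoconvexity and Hartogs' theorem.
Let $S\subset M$ be the open set of spherical points. By Proposition \ref{sphere},
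$S\neq\emptyset$, $\Ric=-g$ and $J_\Omega\equiv c_n$. By Theorem \ref{drop}, $M$ has no
egg points.

Let $q\in\ov S$ and take $U$ as in Theorem \ref{MZ}. The component of $M\cap U$
containing $q$ meets $S$. A local equivalence with the sphere at a point of this
component extends to a holomorphic map $F:U\to\C^n$ with $\det F'\not\equiv0$. By real
analyticity, $F$ maps the whole component into $\p\B$. Since there are no egg points,
Proposition \ref{branch} gives $\det F'(q)\ne0$, and so $q\in S$. Thus $S$ is closed,
and $S=M$.

In particular $\Omega$ is strongly pseudoconvex, and by Theorem \ref{NS} it is covered
by $\B$. We conclude as in \cite{NS06}. The Bergman metric of $\B$ descends to a
complete K\"ahler--Einstein metric on $\Omega$ with Einstein constant $-1$. Such a
metric is unique \cite{CY80}, so it equals $g$. Hence $g$ has constant holomorphic
sectional curvature.
\end{proof}

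\end{document}
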